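\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,cite,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bn}{\bm{n}}
\newcommand{\J}{\bm{J}}
\newcommand{\V}{\bm{V}}
\newcommand{\fext}{\bm{f}_{\mathrm{ext}}}
\newcommand{\hext}{h_{\mathrm{ext}}}
\newcommand{\strain}{\bm{\varepsilon}}
\newcommand{\DIV}{\nabla\cdot}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Oreg}{\Omega_{\mathrm{reg}}}
\newcommand{\GD}{\Gamma_{\mathrm{D}}}
\newcommand{\GN}{\Gamma_{\mathrm{N}}}
\newcommand{\Kdr}{K_{\mathrm{dr}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
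\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Global existence for unsaturated poroelasticity with degenerate hydraulic laws and arbitrary stiffness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unsaturated poroelasticity couples Richards' equation with quasi-static linear elasticity. Both, Pop and Yotov obtained weak solutions of this system under three non-degeneracy conditions, which bound the saturation from below and require a stiff skeleton. We construct global solutions with no positive lower bound on the saturation or the relative permeability, and with no restriction on the stiffness. Gravity and the unmodified van Genuchten--Mualem laws are included. The mass balance is understood after division by the saturation, and it holds in the medium without a defect measure. All boundary conditions are attained if the boundary is drained, if its impermeable part consists of flat frictionless walls, or if the dimension is one. On other impermeable boundaries we obtain the no-flow condition as an inequality. For general mixed boundary conditions, a second theorem gives the full conclusion of Both, Pop and Yotov under strictly weaker conditions on the constitutive laws.
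\end{abstract}

\section{Introduction}

Soils settle when they are drained, and they shrink or swell as their water content changes. Above the water table the pores contain both water and air. If the air stays at atmospheric pressure, the standard description of these processes is \emph{unsaturated poroelasticity}~\cite{Lewis,Coussy}, in which Richards' equation and linear elasticity are coupled through the saturation and a pore pressure. In saturated regions it reduces to Biot's linear model~\cite{Biot}, whose theory is classical~\cite{Showalter}.

Much less is known in the unsaturated case. Showalter and Su~\cite{ShowalterSu} treated a degenerate model in which the flow equation has a linear coupling term and the pore pressure is tied to the Kirchhoff transformation. Models with hysteresis and a viscoelastic skeleton are analyzed in~\cite{Gavioli}. The closest work is that of Both, Pop and Yotov~\cite{BPY}, who proved existence for the fully non-linear coupling under three non-degeneracy conditions (ND1)--(ND3). The first two force a positive lower bound on the saturation, and the third is a lower bound on the bulk modulus. For the van Genuchten--Mualem laws all three fail, whatever the stiffness, unless the laws are modified at low saturation (Appendix~\ref{app:laws}). Later, Both and Canc\`es~\cite{BC} allowed degenerate mobilities in a different, two-phase model with a porosity constraint. They assume linear relative permeabilities, an elliptic regularity property of the domain, and a weak coupling condition. We know of no existence result for the model of~\cite{BPY} that admits degenerate laws or a soft skeleton.

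Our main result, Theorem~\ref{thm:main}, admits both. It also includes gravity and requires only finite energy of the initial data. Theorem~\ref{thm:strong} complements it: in the setting and the solution class of~\cite{BPY}, it removes (ND1) and replaces (ND3) by a strictly weaker condition.

The obstacle is the product of the saturation with $\partial_t\DIV\bu$, which the energy does not control. Dividing the mass balance by the saturation removes this product, but creates a term that is quadratic in the pressure gradient. The same happens in the entropy formulation of non-linear thermoelasticity, where solutions with defect measures are obtained~\cite{CMT}. To exclude such a defect, we use the classical fact that the volumetric strain caused by the pore pressure is a multiple of that pressure plus a harmonic function. The harmonic part has no known time derivative, so we keep it inside the unknown. This is modeled on the effective viscous flux of Lions~\cite{Lions} and on Wolf's treatment of the harmonic pressure~\cite{Wolf}. The new unknown solves a scalar equation locally. To it we apply exponential test functions and two opposite semicontinuity arguments, a method due to Boccardo, Murat and Puel~\cite{BMP82,BMP89}; see also~\cite{DGLS}. The energy estimate uses the test function of~\cite{BPY}. The time-translation estimate and the chain rule follow~\cite{AL,CW}.

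Theorem~\ref{thm:main} has two limitations. It does not assert that $\partial_t\DIV\bu\in L^2$, although the undivided mass balance is recovered whenever this regularity holds (Lemma~\ref{lem:consistency}). Moreover, in dimension $d\ge2$, on a general impermeable boundary, such as a clamped or loaded one, it gives the no-flow condition only as an inequality. Theorem~\ref{thm:strong} has neither limitation, but it does not cover the degenerate laws. Uniqueness is not addressed.

Section~\ref{sec:model} describes the model, and Section~\ref{sec:main} states the results. Sections~\ref{sec:1}--\ref{sec:6} contain the six steps of the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:strong} proves Theorem~\ref{thm:strong}. The appendices verify the assumptions for standard laws and list the tools that we quote.

\section{Mathematical model}\label{sec:model}

\subsection{The formulation in physical variables}

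Let $\Omega\subset\R^d$, $d\ge1$, be a bounded Lipschitz domain, let $T>0$ be arbitrary, and put $Q_T=\Omega\times(0,T)$. The displacement $\bu$ and the water pressure $p$ satisfy
\begin{align}
-\DIV\big[2\mu\strain(\bu)+\lambda(\DIV\bu)\mathbf I-\alpha\pi(p)\mathbf I\big]&=\bm f,\label{eq:mom}\\
\partial_t b(p)+\alpha s(p)\,\partial_t\DIV\bu-\DIV\big(k(p)\kappa(\nabla p-\bg)\big)&=h.\label{eq:mass}
\end{align}
Here $s$ is the saturation, $k$ the relative permeability as a function of the pressure, $\pi$ the pore pressure, $b$ the storage function, and $\kappa$ the absolute permeability. The constant vector $\bg$ is the specific weight of water.

For the solid, $\partial\Omega$ is divided into a clamped part $\Gamma_{\mathrm C}$, a part $\Gamma_{\mathrm T}$ with prescribed traction, and a frictionless wall $\Gamma_{\mathrm S}$, where $\bu\cdot\bn$ and the tangential traction vanish. The wall may be empty, as in~\cite{BPY}. For the fluid, $p=0$ on the drained part $\GD$, and there is no flow through $\GN=\partial\Omega\setminus\GD$. The sets $\Gamma_{\mathrm C}$ and $\GD$ have positive surface measure. The initial pressure is $p_0$, and $\bu_0$ is the corresponding solution of~\eqref{eq:mom} at $t=0$.

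\subsection{The formulation after division by the saturation}

Define
\[
\beta(p)=\int_0^p\frac{b'}{s},\qquad W(p)=\int_0^p\pi\beta',\qquad m=\frac{ks'}{s^2},\qquad D=k\Big(\frac{\pi}{s}\Big)'=\frac{k\pi'}{s}-m\pi .
\]
For smooth solutions, \eqref{eq:mass} is equivalent to
\begin{equation}\label{eq:divided}
\partial_t\big(\beta(p)+\alpha\DIV\bu\big)-\DIV\J=G+\frac{h}{s(p)},
\end{equation}
where
\[
\J=\frac{k(p)}{s(p)}\,\kappa(\nabla p-\bg),\qquad G=m(p)\,\kappa(\nabla p-\bg)\cdot\nabla p .
\]

\section{Main results -- existence without uniform non-degeneracy}\label{sec:main}

\subsection{Notion of a weak solution}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, $\langle\cdot,\cdot\rangle$ for its scalar product and for duality pairings, and $\iint$ for integration over $Q_T$. Further, $y^\pm=\max(\pm y,0)$ and $T_M(y)=\max(-M,\min(y,M))$. Let
\begin{gather*}
\V=\{\bv\in H^1(\Omega)^d:\ \bv=\bm0\text{ on }\Gamma_{\mathrm C},\ \bv\cdot\bn=0\text{ on }\Gamma_{\mathrm S}\},\qquad Q=\{q\in H^1(\Omega):\ q=0\text{ on }\GD\},\\
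a(\bu,\bv)=2\mu\langle\strain(\bu),\strain(\bv)\rangle+\lambda\langle\DIV\bu,\DIV\bv\rangle .
\end{gather*}
Body force and traction are combined in $\fext(t)\in\V^\star$. For a relatively open set $O\subset\overline\Omega$, let $\cT(O)$ consist of all $\xi\in H^1(0,T;Q)$ with $\partial_t\xi\in L^\infty(Q_T)$ that vanish outside a compact subset of $O\times[0,T)$. Such functions are bounded.

\begin{definition}[Weak solution]\label{def:weak}
Let $O$ be relatively open in $\overline\Omega$, with $\Omega\subset O\subset\overline\Omega\setminus\overline{\GD}$. A pair $(\bu,p)$ is a \emph{solution on $O$} if the following hold.
\begin{itemize}
\item[\rm(W1)] $\bu\in L^\infty(0,T;\V)$, the function $p:Q_T\to\R$ is measurable, and $\max(p,-M)\in L^2(0,T;Q)$ for all $M>0$. We set $\nabla p=\nabla\max(p,-M)$ on $\{p>-M\}$.
\item[\rm(W2)] $\pi(p)\in L^\infty(0,T;L^2(\Omega))$; $\beta(p),W(p)\in L^\infty(0,T;L^1(\Omega))$; and $D(p)|\nabla p|^2$, $|\J|^2$, $G$, $h/s(p)$ belong to $L^1(Q_T)$.
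\item[\rm(W3)] $a(\bu,\bv)-\alpha\langle\pi(p),\DIV\bv\rangle=\langle\fext,\bv\rangle$ for all $\bv\in\V$ and a.e.\ $t$.
\item[\rm(W4)] For all $\xi\in\cT(O)$,
\begin{equation}\label{eq:weak}
\iint\Big[-\big(\beta(p)-\beta(p_0)+\alpha\DIV(\bu-\bu_0)\big)\partial_t\xi+\J\cdot\nabla\xi-\Big(G+\frac{h}{s(p)}\Big)\xi\Big]=0 .
\end{equation}
\end{itemize}
A \emph{weak solution} is a solution on $\overline\Omega\setminus\overline{\GD}$.
\end{definition}

A solution on $O$ thus satisfies both equations, the initial condition, all mechanical boundary conditions, the condition on $\GD$, and the no-flow condition on $O\cap\GN$.

\begin{definition}[Regular points]\label{def:reg}
A point $x\in\overline\Omega\setminus\overline{\GD}$ is \emph{regular} if $x\in\Omega$, if $d=1$, or if there is a ball $U$ centered at $x$ such that $U\cap\partial\Omega\subset\Gamma_{\mathrm S}$ and, in suitable Cartesian coordinates with origin $x$,
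\[
U\cap\Omega=U\cap\{x_1>0,\dots,x_l>0\}\quad\text{for some }1\le l\le d.
\]
The regular points form a relatively open set $\Oreg\subset\overline\Omega$.
\end{definition}

\subsection{Assumptions on the laws and the data}

\begin{itemize}
\item[(A1)] $s,b,\pi:\R\to\R$ are locally Lipschitz and non-decreasing, $k$ is continuous, $0<s,k\le1$, $s=k=1$ on $[0,\infty)$, and $\pi(0)=0$. For each $M>0$ we have $b',\pi',1/\pi'\in L^\infty(-M,\infty)$. Finally, $\beta(p)+\pi(p)\to-\infty$ as $p\to-\infty$.
\item[(A2)] $k\le C(s\pi'-s'\pi)$ a.e. If $\bg\ne\bm0$, then also $D\le C$ and $kb'\le Cs^2$ a.e.
\item[(A3)] $\mu>0$, $\lambda\ge0$ and $\alpha>0$ are constants. The matrix field $\kappa\in L^\infty(\Omega)^{d\times d}$ is symmetric and uniformly positive definite.
\item[(A4)] Every $q\in L^2(\Omega)$ equals $\DIV\bv$ for some $\bv\in\V$ with $\|\strain(\bv)\|^2\le C_\Omega\|q\|^2$.
\item[(A5)] $\fext\in H^1(0,T;\V^\star)$ and $h\in L^2(Q_T)$. If $\inf s=0$, then $h\ge0$.
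\item[(A6)] $p_0:\Omega\to\R$ is measurable, $\pi(p_0)\in L^2(\Omega)$, and $W(p_0)\in L^1(\Omega)$.
\end{itemize}

Assumption (A2) bounds $k$ only from above, so $k$ may decay arbitrarily fast as the medium dries. The sign condition in (A5) excludes a prescribed withdrawal of water from a medium that can dry out. The inf-sup condition (A4) holds if $\Gamma_{\mathrm T}$ contains a non-empty relatively open part of $\partial\Omega$. It is also used in~\cite{BPY}; see (D2) and Step~6 there. We put
\[
\Kdr=\lambda+\frac{2\mu}{d},\qquad K^*=\lambda+2\mu C_\Omega .
\]

\subsection{Existence theorems}

\begin{theorem}[Existence for degenerate laws and arbitrary stiffness]\label{thm:main}
Under {\rm(A1)--(A6)} there is a solution $(\bu,p)$ on $\Oreg$. In particular, a weak solution exists in each of the following cases:
\begin{itemize}
\item[\rm(i)] $\GD=\partial\Omega$;
\item[\rm(ii)] $\partial\Omega\setminus\overline{\GD}$ consists of flat frictionless walls meeting at right angles, in the sense of Definition~\ref{def:reg};
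\item[\rm(iii)] $d=1$.
\end{itemize}
For every partition of the boundary, the left-hand side of~\eqref{eq:weak} is moreover non-negative for all $\xi\in\cT(\overline\Omega)$ with $\xi\ge0$ and $\partial_t\xi\le0$.
\end{theorem}

The second result is set as in~\cite{BPY}. Gravity is absent, the unknown is the Kirchhoff variable $\chi=\cK(p)=\int_0^pk$, and $\hat b,\hat s,\hat\pi:\R\to\R$ are the laws expressed in $\chi$. Sources and boundary fluxes are combined in $\hext(t)\in Q^\star$. Put $\hat B(x)=\int_0^x(\hat b(x)-\hat b(y))\,dy$.

\begin{theorem}[Existence with square-integrable time derivatives]\label{thm:strong}
Assume {\rm(A3)} and {\rm(A4)}. Let $\hat b$ be continuous and non-decreasing with $\hat b(0)=0$, let $\hat s$ be continuous and bounded, and let $\hat\pi\in C^1(\R)$ have a bounded derivative. Suppose that, for some $\vartheta,\delta>0$,
\begin{equation}\label{eq:coerc}
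\hat b'+\frac{\alpha^2}{4\vartheta}\left[\frac{(\hat s+\vartheta\hat\pi')^2}{K^*}-\frac{(\hat s-\vartheta\hat\pi')^2}{\Kdr}\right]\ge\delta\quad\text{a.e.\ on }\R .
\end{equation}
Let $\fext\in H^1(0,T;\V^\star)$, $\hext\in H^1(0,T;Q^\star)$, and $\chi_0\in Q$ with $\hat B(\chi_0)\in L^1(\Omega)$. Then there are
\[
\bu\in H^1(0,T;\V),\qquad \chi\in H^1(0,T;L^2(\Omega))\cap L^\infty(0,T;Q),
\]
with initial values $\bu_0,\chi_0$ and with $\hat b(\chi)\in L^\infty(0,T;L^1(\Omega))$, such that {\rm(W3)} holds with $\hat\pi(\chi)$ in place of $\pi(p)$, and
\begin{equation}\label{eq:strong}
\int_0^T\Big[-\langle\hat b(\chi)-\hat b(\chi_0),\partial_tq\rangle+\alpha\langle\hat s(\chi)\partial_t\DIV\bu,q\rangle+\langle\kappa\nabla\chi,\nabla q\rangle-\langle\hext,q\rangle\Big]dt=0
\end{equation}
for all $q\in L^2(0,T;Q)$ with $\partial_tq\in L^1(0,T;L^\infty(\Omega))$ and $q(T)=0$.
\end{theorem}

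\begin{remark}[Comparison with~\cite{BPY}]
Equation~\eqref{eq:strong} gives $\partial_t\hat b(\chi)\in L^2(0,T;Q^\star)$, so $(\bu,\chi)$ is a weak solution in the sense of~\cite{BPY}. The conditions {\rm(ND1)--(ND3)} imposed there read
\begin{equation}\label{eq:ND}
|\hat\pi|\le C_1\hat s|\chi|,\qquad C_2^{-1}\le\hat\pi'\le C_2,\qquad \frac{\alpha^2(\hat s-\hat\pi')^2}{4\Kdr}\le(1-C_3)\hat b',
\end{equation}
with $0<C_3<1$. The last two imply~\eqref{eq:coerc} with $\vartheta=1$ and $\delta=\alpha^2/(4K^*C_2^2)$. Neither {\rm(ND1)} nor the monotonicity of $\hat\pi/\hat s$ is needed.

Condition~\eqref{eq:coerc} is strictly weaker. Suppose that {\rm(ND2)} holds and $0<w_0\le\hat s/\hat\pi'\le w_1$. With $\vartheta=\sqrt{w_0w_1}$, it is satisfied for \emph{every} non-decreasing $\hat b$ as soon as
\[
\left(\frac{\sqrt{w_1}-\sqrt{w_0}}{\sqrt{w_1}+\sqrt{w_0}}\right)^2<\frac{\Kdr}{K^*}.
\]
The right-hand side depends on the moduli only through $\lambda/\mu$. It tends to $1$ as $\lambda/\mu\to\infty$, and it equals $1$ for $d=1$, where $C_\Omega=1$.
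\end{remark}

The proof of Theorem~\ref{thm:main} has six steps, throughout which (A1)--(A6) are assumed.

\paragraph{Step 1: Elimination of the displacement.} We rewrite~\eqref{eq:divided} for an unknown $z=\gamma(p)+H$, with $\gamma$ increasing and $H$ harmonic.

\paragraph{Step 2: Discretization with an obstacle.} We solve $n$ implicit Euler steps under the constraint $p\ge-n$. The constitutive laws are left unchanged.

\paragraph{Step 3: Stability.} The energy controls the quadratic term and the reaction of the obstacle. A local estimate prevents concentration of $z$ in dry regions.

\paragraph{Step 4: Compactness.} The approximations of $z$ converge almost everywhere. Monotonicity transfers this convergence to $p$ and $H$.

\paragraph{Step 5: The first inequality.} By semicontinuity the limit is a supersolution. This property is preserved under increasing convex changes of $z$.

\paragraph{Step 6: The reverse inequality.} An exponential change of $z$ reverses the sign of the quadratic term. Together with Step~5, this excludes a defect.

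\section{Step 1: Elimination of the displacement}\label{sec:1}

By Korn's inequality, $a$ is a scalar product on $\V$ equivalent to that of $H^1$. For $q\in L^2(\Omega)$ define $\cU q\in\V$ by $a(\cU q,\bv)=\alpha\langle q,\DIV\bv\rangle$ for all $\bv\in\V$. Put
\[
\cB q=\alpha\DIV\cU q,\qquad c=\frac{\alpha^2}{2\mu+\lambda},\qquad \cH q=\cB q-cq .
\]

\begin{lemma}[Structure of the coupling]\label{lem:B}
The operator $\cB$ is bounded and symmetric on $L^2(\Omega)$, and
\begin{equation}\label{eq:B}
\frac{\alpha^2}{K^*}\|q\|^2\le\langle\cB q,q\rangle\le\frac{\alpha^2}{\Kdr}\|q\|^2 .
\end{equation}
The function $\cH q$ is harmonic in $\Omega$. Every compact set $K\subset\Oreg$ has an open neighborhood $U\subset\R^d$ such that
\begin{equation}\label{eq:H}
|\cH q|+|\nabla\cH q|\le C_K\|q\|\quad\text{on }\omega_K:=U\cap\Omega,\quad\text{for all }q\in L^2(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
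We have $\langle\cB q,\tilde q\rangle=a(\cU q,\cU\tilde q)$, and hence
\[
\langle\cB q,q\rangle=\alpha^2\sup_{\bv\ne\bm0}\frac{\langle q,\DIV\bv\rangle^2}{a(\bv,\bv)} .
\]
Now~\eqref{eq:B} follows from (A4) and from $a(\bv,\bv)\ge\Kdr\|\DIV\bv\|^2$. For $\psi\in C_c^\infty(\Omega)$, integration by parts gives
\begin{equation}\label{eq:grad}
a(\cU q,\nabla\psi)=(2\mu+\lambda)\langle\DIV\cU q,\Delta\psi\rangle .
\end{equation}
Thus $\langle\cH q,\Delta\psi\rangle=0$, and $\cH q$ is harmonic. This yields~\eqref{eq:H} near interior points. For $d=1$ the function $\cH q$ is affine, and~\eqref{eq:H} holds on $\Omega$.

Consider a ball $U$ as in Definition~\ref{def:reg}. Reflect $\cU q$ across the planes $x_i=0$, $i\le l$, oddly in the normal component and evenly in the others. The extension lies in $H^1(U)^d$, since the normal component has zero trace. If $\psi\in C_c^\infty(U)$ is even in $x_1,\dots,x_l$, then $\nabla\psi|_\Omega\in\V$. The identity~\eqref{eq:grad} holds with integrals over $U$. Its integrands are even, so it also holds over $U\cap\Omega$. The even extension of $\cH q$ is therefore orthogonal to $\Delta\psi$ for even $\psi$, and by symmetrization for all $\psi\in C_c^\infty(U)$. It is thus harmonic in $U$. Interior estimates and a finite covering of $K$ give~\eqref{eq:H}.
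\end{proof}

\begin{remark}[Embedded reservoirs]
The geometry of $\Oreg$ enters the proof only through~\eqref{eq:H}. Suppose that $\overline\Omega$ lies inside a larger elastic body with the same Lam\'e parameters, to which $\V$, $a$ and {\rm(A4)} refer, and extend $q$ by zero. Then $\cH q$ is harmonic in the larger body. For this variant, the proof gives a weak solution for every $\GD$ of positive measure.
\end{remark}

Put $\gamma=\beta+c\pi$ and $A=k\gamma'/s$. By (A1), $\gamma$ is an increasing bijection of $\R$ with $\gamma(0)=0$, and it is bi-Lipschitz on each half-line $(-M,\infty)$.

\begin{lemma}[Bounds on the coefficients]\label{lem:coef}
The functions $m,D,1/D,A,1/A$ are non-negative and bounded on each half-line $(-M,\infty)$, and $m=0$ on $[0,\infty)$. Moreover,
\[
(k/s)^2+m\le CD,\qquad |\beta|\le C(1+W),\qquad \beta^+\le C\pi^+ .
\]
If $\bg\neq\bm0$, then $k/s$, $m$ and $A$ are bounded on $\R$.
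\end{lemma}

\begin{proof}
The first assertions and the bound on $\beta^+$ follow from (A1), since $D=k\pi'/s+m|\pi|$. The bound on $(k/s)^2$ is (A2). The bounds on $m$ and $|\beta|$ are clear on $[-1,1]$, and they hold elsewhere because $|\pi|$ is bounded away from zero there. The last assertion follows from (A2) and $A\le kb'/s^2+cD$.
\end{proof}

We choose Borel representatives for which these bounds hold everywhere. The choice is immaterial, because $\nabla p=0$ a.e.\ on the preimage under $p$ of a null set.

Let $\bu_f\in H^1(0,T;\V)$ solve $a(\bu_f,\cdot)=\fext$, and put $F=-\alpha\partial_t\DIV\bu_f\in L^2(Q_T)$. Then (W3) means that $\bu=\cU\pi(p)+\bu_f$. Define
\begin{equation}\label{eq:z}
H=\cH\pi(p),\qquad z=\beta(p)+\cB\pi(p)=\gamma(p)+H,\qquad S=G+\frac{h}{s(p)}+F,
\end{equation}
and $z_0=\beta(p_0)+\cB\pi(p_0)\in L^1(\Omega)$. We split $S=P+R$, where
\begin{equation}\label{eq:split}
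P=m(p)\kappa\nabla p\cdot\nabla p+\frac{h^+}{s(p)}\ge0,\qquad R=-m(p)\kappa\bg\cdot\nabla p-\frac{h^-}{s(p)}+F .
\end{equation}
For a bounded function $\varphi$ with primitive $\Phi(z)=\int_0^z\varphi$, let
\begin{equation}\label{eq:E}
\cE_\varphi(\xi)=\iint\Big[-\big(\Phi(z)-\Phi(z_0)\big)\partial_t\xi+\J\cdot\nabla\big(\varphi(z)\xi\big)-S\varphi(z)\xi\Big].
\end{equation}
This expression is linear in $\varphi$, and $\cE_1(\xi)$ is the left-hand side of~\eqref{eq:weak}.

\section{Step 2: Implicit Euler discretization with an obstacle}\label{sec:2}

Let $n\ge2$, $\tau=T/n$ and $t_j=j\tau$. Let $h^j,F^j$ be the averages of $h,F$ over $(t_{j-1},t_j)$, and let $p^0=T_n(p_0)$. A superscript $j$ on $z,\J,S,P,R$ means evaluation at $p^j,h^j,F^j$. Note that $z^0\in L^2(\Omega)$. Define the residual
\[
r^j(\phi)=\int_\Omega\Big[\frac{z^j-z^{j-1}}{\tau}\phi+\J^j\cdot\nabla\phi-S^j\phi\Big].
\]

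\begin{lemma}[Existence of a discrete solution]\label{lem:discrete}
There are $p^1,\dots,p^n\in Q$ with $p^j\ge-n$ such that
\begin{equation}\label{eq:scheme}
r^j(\phi)\ge0
\end{equation}
whenever $\phi\in Q$, $\phi/(1+|p^j|)\in L^\infty(\Omega)$, and $\phi\ge0$ a.e.\ on $\{p^j<1-n\}$. In particular, $r^j(\phi)=0$ if such a $\phi$ vanishes on this set.
\end{lemma}

\begin{proof}
Let $z^{j-1}\in L^2(\Omega)$ be given. In this proof, constants may depend on $n$ and $j$. The map $\cK(p)=\int_0^pk$ is bi-Lipschitz from $[-n,\infty)$ onto $[\cK(-n),\infty)$. Let $\mathcal C=\{q\in Q:q\ge\cK(-n)\}$. For $y\in L^2(\Omega)$ put
\[
p_y=\cK^{-1}\big(\max(y,\cK(-n))\big),\qquad w_y=s(p_y)\Big[\frac{\beta(p_y)+\cB\pi(p_y)-z^{j-1}}{\tau}-F^j\Big]-h^j .
\]
Let $\chi=\mathcal S(y)\in\mathcal C$ be the unique solution of
\begin{equation}\label{eq:VI}
\langle\kappa(\nabla\chi-k(p_y)\bg),\nabla(q-\chi)\rangle+\langle w_y,q-\chi\rangle\ge0\quad\text{for all }q\in\mathcal C .
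\end{equation}
The maps $y\mapsto w_y$ and $y\mapsto k(p_y)$ are continuous on $L^2(\Omega)$ and bounded on bounded sets. Hence $\mathcal S$ is continuous and compact on $L^2(\Omega)$.

Suppose that $y=\sigma\mathcal S(y)$ with $0<\sigma\le1$. Then $y\in\mathcal C$, so $y=\cK(p_y)$. The function $v=(\pi/s)(p_y)$ is an increasing bi-Lipschitz function of $y$ that vanishes at $y=0$. Thus $q=y/\sigma-\epsilon v$ lies in $\mathcal C$ for small $\epsilon>0$. We insert it in~\eqref{eq:VI} and use $\langle\beta(p_y)+\cB\pi(p_y),\pi(p_y)\rangle\ge0$. This gives
\[
\sigma^{-1}\|\nabla y\|^2\le C(\|\nabla y\|+\|y\|).
\]
By Poincar\'e's inequality, $y$ is bounded independently of $\sigma$. Schaefer's theorem yields a fixed point $\chi$, and we set $p^j=p_\chi$.

Let $\phi$ be as in the statement. It is bounded on $\{p^j<0\}$, and $\nabla s(p^j)=0$ elsewhere, so $\phi/s(p^j)\in Q$. On $\{p^j\ge1-n\}$, the difference $\chi-\cK(-n)$ is at least a positive multiple of $1+|p^j|$. Therefore $q=\chi+\epsilon\phi/s(p^j)\in\mathcal C$ for small $\epsilon>0$. With this choice, \eqref{eq:VI} becomes~\eqref{eq:scheme}.
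\end{proof}

We write $p_n,z_n,H_n,\J_n,\dots$ for the functions that take the $j$th value on $(t_{j-1},t_j]$, and $z^0_n$ for $z^0$. By dominated convergence, $z_n^0\to z_0$ in $L^1(\Omega)$. Also $h_n\to h$ and $F_n\to F$ in $L^2(Q_T)$. From now on, constants are independent of $n$.

\section{Step 3: Stability estimates}\label{sec:3}

\subsection{The global estimate}

\begin{lemma}[Energy estimate]\label{lem:energy}
The following sequences are bounded:
\begin{itemize}
\item[\rm(a)] $\pi(p_n)$ and $z_n^+$ in $L^\infty(0,T;L^2(\Omega))$, and $W(p_n)$ and $z_n$ in $L^\infty(0,T;L^1(\Omega))$;
\item[\rm(b)] $\sqrt{D(p_n)}\nabla p_n$, $\J_n$ and $R_n$ in $L^2(Q_T)$, and $P_n$ in $L^1(Q_T)$;
\item[\rm(c)] $\max(p_n,-M)$ in $L^2(0,T;Q)$, for each $M>0$.
\end{itemize}
Moreover, there are $\nu^j\ge0$ with $\sum_j\tau\nu^j\le C$ such that
\begin{equation}\label{eq:reaction}
|r^j(\phi)|\le C\nu^j\|\phi\|_\infty\quad\text{for all }\phi\in Q\cap L^\infty(\Omega).
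\end{equation}
\end{lemma}

\begin{proof}
Put $\pi^j=\pi(p^j)$ and $E^j=\int_\Omega W(p^j)+\frac12\langle\cB\pi^j,\pi^j\rangle$. Then $E^0\le C$ by (A6), and $\nu^j:=r^j(-\pi^j)\ge0$ by~\eqref{eq:scheme}. Since $\pi$ and $\beta$ are non-decreasing, $\pi(x)(\beta(x)-\beta(y))\ge W(x)-W(y)$. Together with the positivity of $\cB$, this gives
\[
\langle z^j-z^{j-1},\pi^j\rangle\ge E^j-E^{j-1}.
\]
By the definition of $D$ and by (A2),
\[
\J^j\cdot\nabla\pi^j-G^j\pi^j=D(p^j)\kappa(\nabla p^j-\bg)\cdot\nabla p^j\ge\tfrac12D(p^j)\kappa\nabla p^j\cdot\nabla p^j-C .
\]
We have $s(p^j)=1$ where $\pi^j\ge0$, and $(h^j)^-/s(p^j)\le C|h^j|$ by (A5). Using~\eqref{eq:B}, we arrive at
\[
\frac{E^j-E^{j-1}}{\tau}+\int_\Omega\Big[\frac12D(p^j)\kappa\nabla p^j\cdot\nabla p^j+\frac{(h^j)^+(\pi^j)^-}{s(p^j)}\Big]+\nu^j\le C+C\big(\|h^j\|+\|F^j\|\big)\sqrt{E^j}.
\]
Summation gives $\max_jE^j\le C+C(\max_jE^j)^{1/2}$. Hence $E^j\le C$, and the remaining terms on the left have bounded sums with weight $\tau$. Assertions (a)--(c) now follow from Lemma~\ref{lem:coef} and from
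\[
\frac{1}{s}\le\frac{1}{s(-1)}+\frac{\pi^-}{|\pi(-1)|\,s}.
\]
Finally, both functions $-\|\phi\|_\infty\pi^j/|\pi(-1)|\pm\phi$ are admissible in~\eqref{eq:scheme}, because $n\ge2$. This proves~\eqref{eq:reaction}.
\end{proof}

\subsection{Local estimates}

Let $K\subset\Oreg$ be compact. By~\eqref{eq:H} and Lemma~\ref{lem:energy}, there is $L=L_K>0$ with
\begin{equation}\label{eq:L}
|H_n|+|\nabla H_n|\le L\quad\text{on }\omega_K\times(0,T).
\end{equation}

\begin{lemma}[Functions of $z_n$]\label{lem:comp}
Let $\varphi$ be bounded, Lipschitz, piecewise $C^1$, non-decreasing, and constant near $-\infty$. Then $\varphi(z_n)$ is bounded in $L^2(0,T;H^1(\omega_K))$. On $\omega_K\times(0,T)$,
\begin{equation}\label{eq:comp}
\begin{split}
\J_n\cdot\nabla\varphi(z_n)&=\varphi'(z_n)\big[A(p_n)\kappa(\nabla p_n-\bg)\cdot\nabla p_n+\J_n\cdot\nabla H_n\big]\\
&\ge-C\varphi'(z_n)(1+|\J_n|),
\end{split}
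\end{equation}
where $C$ depends on $K$ but not on $\varphi$.
\end{lemma}

\begin{proof}
Since $\gamma(-\infty)=-\infty$, we can choose $M'$ such that $\varphi$ is constant on $(-\infty,\gamma(-M')+L+1]$. Then $\varphi(z_n)=\varphi\big(\gamma(\max(p_n,-M'))+H_n\big)$ on $\omega_K$. The bound and the identity follow from Lemma~\ref{lem:energy}(c), \eqref{eq:L} and the chain rule. For the inequality, use $\kappa(\nabla p_n-\bg)\cdot\nabla p_n\ge-\frac14\kappa\bg\cdot\bg$ and Lemma~\ref{lem:coef}.
\end{proof}

We will repeatedly use the cut-off function
\[
\psi_M(z)=\min\big(1,(z+M+1)^+\big).
\]

\begin{lemma}[Equi-integrability]\label{lem:equi}
The sequence $z_n$ is equi-integrable on $K\times(0,T)$ for every compact $K\subset\Oreg$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:energy}(a), only $z_n^-$ needs attention. Choose a smooth $\eta\ge0$ that equals $1$ on $K$ and has compact support in $\Oreg$. The function $N_M(z)=\int_z^\infty(1-\psi_M)$ is convex, and
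\[
(z+M+1)^-\le N_M(z)\le(z+M)^- .
\]
Insert $\phi=(1-\psi_M(z^j))\eta\ge0$ in~\eqref{eq:scheme}. Convexity gives
\[
(1-\psi_M(z^j))(z^j-z^{j-1})\le N_M(z^{j-1})-N_M(z^j).
\]
We sum over $j$, use $P_n\ge0$, and apply~\eqref{eq:comp} on the support of $\eta$. For every $t$ this yields
\[
\int_\Omega N_M(z_n(t))\eta\le\int_\Omega(z_n^0+M)^-\eta+C\iint\mathbf 1_{\{z_n\le-M\}}\big(1+|\J_n|+|R_n|\big).
\]
The last term is at most $CM^{-1/2}$ by Lemma~\ref{lem:energy}(a),(b). The first term on the right tends to zero as $M\to\infty$, uniformly in $n$, because $z_n^0$ converges in $L^1(\Omega)$.
\end{proof}

\section{Step 4: Compactness for $n\to\infty$}\label{sec:4}

Subsequences are not relabeled. We may assume that $h_n\to h$ a.e.

\begin{lemma}[Convergence of $z_n$]\label{lem:z}
Along a subsequence, $z_n\to z$ a.e.\ in $Q_T$, with $z\in L^\infty(0,T;L^1(\Omega))$. The convergence also holds in $L^1(K\times(0,T))$ for every compact $K\subset\Oreg$.
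\end{lemma}

\begin{proof}
Fix $M\in\mathbb N$, $0\le\eta\in C_c^\infty(\Omega)$ and $0<\delta<T$. For $0<t<T-\delta$ put $v(t)=T_M(z_n(t+\delta))-T_M(z_n(t))$. By~\eqref{eq:reaction} and Lemma~\ref{lem:energy}(b), there are $\ell^j\ge0$ with $\sum_j\tau\ell^j\le C$ and
\[
|\langle z^j-z^{j-1},\phi\rangle|\le\tau\ell^j(\|\nabla\phi\|+\|\phi\|_\infty)\quad\text{for all }\phi\in Q\cap L^\infty(\Omega).
\]
The difference $z_n(t+\delta)-z_n(t)$ is the sum of $z^j-z^{j-1}$ over those $j$ with $t\le t_{j-1}<t+\delta$. Let $\Sigma(t)$ be the sum of $\tau\ell^j$ over the same indices. Then $\int_0^{T-\delta}\Sigma\,dt\le C\delta$. As $T_M$ is non-decreasing and $1$-Lipschitz, the choice $\phi=\eta v(t)$ gives
\[
\|\sqrt\eta\,v(t)\|^2\le\Sigma(t)\big(\|\nabla(\eta v(t))\|+\|\eta v(t)\|_\infty\big).
\]
Take square roots and integrate. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:comp},
\[
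\int_0^{T-\delta}\|\sqrt\eta\,v(t)\|\,dt\le C_{M,\eta}\sqrt\delta .
\]
Spatial translations are controlled by Lemma~\ref{lem:comp}. Hence $T_M(z_n)$ is relatively compact in $L^1_{\rm loc}(Q_T)$. A diagonal subsequence of $z_n$ then converges a.e.\ in $[-\infty,\infty]$. By Fatou's lemma, the limit lies in $L^\infty(0,T;L^1(\Omega))$. The last assertion follows from Lemma~\ref{lem:equi} and Vitali's theorem.
\end{proof}

\begin{lemma}[Convergence of the pressure]\label{lem:p}
There is a measurable $p:Q_T\to\R$ with $\pi(p)\in L^\infty(0,T;L^2(\Omega))$ such that, with $H=\cH\pi(p)$,
\[
p_n\to p,\qquad H_n\to H,\qquad\nabla H_n\to\nabla H,\qquad z=\gamma(p)+H\qquad\text{a.e.\ in }Q_T .
\]
\end{lemma}

\begin{proof}
Fix a time $t$ at which $z_n(t)$ converges a.e.\ in $\Omega$ to the finite function $z(t)$. Almost every $t$ has this property. Let $\pi_1$ be a weak cluster point of the bounded sequence $\pi(p_n(t))$ in $L^2(\Omega)$. By~\eqref{eq:H}, the values of $\cH q$ and $\nabla\cH q$ at a point of $\Omega$ are bounded linear functionals of $q$. Along the corresponding subsequence, $H_n(t)\to\cH\pi_1$ pointwise, together with the gradients. Consequently,
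\[
p_n(t)\to p_1:=\gamma^{-1}\big(z(t)-\cH\pi_1\big)\quad\text{a.e.\ in }\Omega .
\]
Weak and a.e.\ limits coincide, so $\pi_1=\pi(p_1)$ and $z(t)=\beta(p_1)+\cB\pi_1$.

If $\pi_2=\pi(p_2)$ is another cluster point, then $\cB(\pi_1-\pi_2)=-(\beta(p_1)-\beta(p_2))$. By monotonicity, $\langle\cB(\pi_1-\pi_2),\pi_1-\pi_2\rangle\le0$, and~\eqref{eq:B} gives $\pi_1=\pi_2$. The above convergences therefore hold at time $t$ for the whole sequence. Fubini's theorem completes the proof.
\end{proof}

Lemma~\ref{lem:energy}(c) now shows that $\max(p,-M)\in L^2(0,T;Q)$ for all $M$.

\begin{lemma}[Convergence of gradient terms]\label{lem:grad}
Let $\rho$ be a locally bounded Borel function such that $\rho(p_n)\nabla p_n$ is bounded in $L^2(Q_T)$. Then $\rho(p_n)\nabla p_n\rightharpoonup\rho(p)\nabla p$ in $L^2(Q_T)$. If moreover $0\le w_n\le C$ and $w_n\to w$ a.e., then
\begin{equation}\label{eq:lsc}
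\iint w\,\rho(p)^2\kappa\nabla p\cdot\nabla p\le\liminf_{n\to\infty}\iint w_n\,\rho(p_n)^2\kappa\nabla p_n\cdot\nabla p_n .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_M=\rho\mathbf 1_{(-M,M)}$, and let $\Theta_M$ be a primitive. It is bounded and Lipschitz, so $\Theta_M(p_n)\to\Theta_M(p)$ in $L^2(Q_T)$. The gradients are bounded in $L^2(Q_T)$, and therefore $\rho_M(p_n)\nabla p_n\rightharpoonup\rho_M(p)\nabla p$. The bound is uniform in $M$, whence $\rho(p)\nabla p\in L^2(Q_T)$.

The $L^1$ norm of $(\rho-\rho_M)(p_n)\nabla p_n$ is at most $C|\{|p_n|\ge M\}|^{1/2}$. This tends to zero as $M\to\infty$, uniformly in $n$, because $p_n$ converges a.e.\ to a finite function. The weak limit is thus identified. It follows that $\sqrt{w_n}\rho(p_n)\nabla p_n\rightharpoonup\sqrt w\rho(p)\nabla p$, which gives~\eqref{eq:lsc}.
\end{proof}

Set $\bu=\cU\pi(p)+\bu_f$. By Lemmas~\ref{lem:coef}, \ref{lem:energy} and~\ref{lem:grad} and Fatou's lemma, $(\bu,p)$ satisfies (W1)--(W3), and
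\begin{equation}\label{eq:conv}
\J_n\rightharpoonup\J,\qquad R_n\rightharpoonup R\qquad\text{in }L^2(Q_T).
\end{equation}
The bound~\eqref{eq:L} passes to $H$. Hence Lemma~\ref{lem:comp} holds for the limit, with the same proof.

\section{Step 5: The limit is a supersolution}\label{sec:5}

For $\xi\in\cT(\overline\Omega)$, let $\xi_n(t)=\xi(t_{j-1})$ on $(t_{j-1},t_j]$. Then $\xi_n\to\xi$ in $L^\infty(Q_T)$ and in $L^2(0,T;Q)$. For any $y^0,\dots,y^n\in L^1(\Omega)$ with piecewise constant interpolant $y_n$, summation by parts gives
\begin{equation}\label{eq:sbp}
\sum_{j=1}^n\int_\Omega(y^j-y^{j-1})\,\xi(t_{j-1})=-\iint(y_n-y^0)\,\partial_t\xi .
\end{equation}

\begin{lemma}[First inequality]\label{lem:super}
Let $0\le\xi\in\cT(\overline\Omega)$. If $\xi\in\cT(\Oreg)$, or if $\partial_t\xi\le0$, then $\cE_1(\xi)\ge0$.
\end{lemma}

\begin{proof}
Testing~\eqref{eq:scheme} with $\xi(t_{j-1})$ and summing, we find
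\[
\iint\big[-(z_n-z_n^0)\partial_t\xi+\J_n\cdot\nabla\xi_n-R_n\xi_n\big]\ge\iint P_n\xi_n .
\]
By~\eqref{eq:lsc} and Fatou's lemma, the lower limit of the right-hand side is at least $\iint P\xi$. The terms with $z_n^0$, $\J_n$ and $R_n$ converge. If $\xi\in\cT(\Oreg)$, so does the term with $z_n$, by Lemma~\ref{lem:z}. If $\partial_t\xi\le0$, we use $z_n^+\to z^+$ in $L^1(Q_T)$ and Fatou's lemma for $z_n^-$. They give $\limsup\iint z_n(-\partial_t\xi)\le\iint z(-\partial_t\xi)$, which suffices.
\end{proof}

The next lemma concerns the functional~\eqref{eq:E} for arbitrary $z,S\in L^1(Q_T)$, $z_0\in L^1(\Omega)$ and $\J\in L^2(Q_T)^d$. The set $O$ is as in Definition~\ref{def:weak}. Every element of $\cT(O)$ is a difference of two non-negative ones, as is seen by adding a multiple of a smooth cut-off function.

\begin{lemma}[Chain rule]\label{lem:chain}
Let $\varphi$ be bounded, Lipschitz and non-decreasing, and suppose that $\varphi(z)\xi\in L^2(0,T;Q)$ for all $\xi\in\cT(O)$.
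\begin{itemize}
\item[\rm(i)] If $\varphi\ge0$ and $\cE_1(\xi)\ge0$ for all $0\le\xi\in\cT(O)$, then $\cE_\varphi(\xi)\ge0$ for these $\xi$.
\item[\rm(ii)] If $\cE_1=0$ on $\cT(O)$, then $\cE_\varphi=0$ on $\cT(O)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $0\le\xi\in\cT(O)$ and $y\in C^\infty(\overline\Omega)$. Put $\zeta=\varphi(z)\xi$ for $0<t<T$. For $t\le0$ put $z=z_0$, $\xi=\xi(0)$ and $\zeta=\varphi(y)\xi(0)$. For $t\ge T$ put $\xi=\zeta=0$. If $\delta$ is small, the average $\zeta_\delta(t)=\delta^{-1}\int_{t-\delta}^t\zeta$ belongs to $\cT(O)$, and
\[
-\iint(z-z_0)\partial_t\zeta_\delta=\int_{-\delta}^{T-\delta}\!\!\int_\Omega\frac{z(t+\delta)-z(t)}{\delta}\,\zeta(t).
\]
For $t>0$, convexity gives $\varphi(z(t))(z(t+\delta)-z(t))\le\Phi(z(t+\delta))-\Phi(z(t))$. For $t<0$ it gives
\[
\varphi(y)(z(t+\delta)-z_0)\le\Phi(z(t+\delta))-\Phi(z_0)+2\|\varphi\|_\infty|y-z_0| .
\]
Therefore
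\[
-\iint(z-z_0)\partial_t\zeta_\delta\le-\iint\big(\Phi(z)-\Phi(z_0)\big)\frac{\xi(t)-\xi(t-\delta)}{\delta}+C\|y-z_0\|_{L^1(\Omega)} .
\]
In both cases (i) and (ii) we have $\cE_1(\zeta_\delta)\ge0$. Along a sequence $\delta\to0$, the functions $\zeta_\delta$ converge to $\zeta$ in $L^2(0,T;Q)$ and boundedly a.e., and the difference quotients of $\xi$ converge boundedly a.e.\ to $\partial_t\xi$. Letting $\delta\to0$, and then $y\to z_0$ in $L^1(\Omega)$, we obtain $\cE_\varphi(\xi)\ge0$.

In case (ii) we also use $\zeta^\delta(t)=\delta^{-1}\int_t^{t+\delta}\zeta$. By convexity,
\[
-\iint(z-z_0)\partial_t\zeta^\delta=\iint\frac{z(t)-z(t-\delta)}{\delta}\,\zeta(t)\ge-\iint\big(\Phi(z)-\Phi(z_0)\big)\frac{\xi(t+\delta)-\xi(t)}{\delta}.
\]
Since $\cE_1(\zeta^\delta)=0$, the limit $\delta\to0$ gives $\cE_\varphi(\xi)\le0$.
\end{proof}

\section{Step 6: The limit is a subsolution}\label{sec:6}

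\subsection{Exclusion of a defect}

\begin{lemma}[Reverse inequality]\label{lem:sub}
If $0\le\xi\in\cT(\Oreg)$, then $\cE_1(\xi)\le0$.
\end{lemma}

\begin{proof}
Let $\xi$ vanish outside $K\times[0,T)$, with $K\subset\Oreg$ compact, and let $L$ be as in~\eqref{eq:L}. All pointwise statements below refer to $\omega_K\times(0,T)$.

\paragraph{Choice of the test function.}
Fix $M>0$. Choose $M'>0$ with $\gamma(-M')+L\le-M-2$. By Lemma~\ref{lem:coef}, there is $\Lambda>0$ with $m\le\Lambda A$ on $(-M',\infty)$. For $z\le L$ define
\[
\varphi(z)=y^2e^{\Lambda y},\qquad y=(z+M+2)^+ ,
\]
and extend $\varphi$ to a non-decreasing $C^1$ function that is constant on $[L+1,\infty)$. Then $\varphi'\ge\Lambda\varphi$ on $(-\infty,L]$. Also $\varphi'\ge1$ on $[-M-1,-M]$, so $\varphi-\psi_M$ is non-negative and non-decreasing. Finally, $\varphi(z_n)=\varphi'(z_n)=0$ wherever $p_n\le-M'$.

For $n\ge M'+1$, Lemma~\ref{lem:discrete} therefore gives $r^j\big(\varphi(z^j)\xi(t_{j-1})\big)=0$. Using the convexity of $\Phi$, \eqref{eq:sbp} and the identity in~\eqref{eq:comp}, we obtain $X_n+Y_n\le0$, where
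\begin{align*}
X_n&=\iint\Big[-\big(\Phi(z_n)-\Phi(z_n^0)\big)\partial_t\xi+\varphi(z_n)\J_n\cdot\nabla\xi_n\\
&\hspace{3cm}+\xi_n\varphi'(z_n)\J_n\cdot\nabla H_n-\xi_n\varphi(z_n)\Big(\frac{h_n}{s(p_n)}+F_n\Big)\Big],\\
Y_n&=\iint\xi_n\big[\varphi'(z_n)A(p_n)-\varphi(z_n)m(p_n)\big]\,\kappa(\nabla p_n-\bg)\cdot\nabla p_n .
\end{align*}
Let $X$ and $Y$ be the same expressions for the limit functions. Then $X+Y=\cE_\varphi(\xi)$.

\paragraph{The limit of $X_n$.}
The first term converges by Lemma~\ref{lem:z}. In the second and third terms, $\J_n$ is multiplied by a factor that converges strongly in $L^2$. For the third term this follows from Lemma~\ref{lem:p} and~\eqref{eq:L}. In the last term, $\varphi(z_n)/s(p_n)$ is bounded by $\|\varphi\|_\infty/s(-M')$ and converges a.e. With~\eqref{eq:conv} we conclude that $X_n\to X$.

\paragraph{The lower limit of $Y_n$.}
Put $\rho_1=(A-m/\Lambda)\mathbf 1_{(-M',\infty)}$ and $\rho_2=m\mathbf 1_{(-M',\infty)}$. Both functions are bounded and non-negative. If $m(p_n)\ne0$, then $p_n<0$, so $z_n\le L$ and $\varphi'(z_n)\ge\Lambda\varphi(z_n)$. Hence
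\[
\varphi'(z_n)A(p_n)-\varphi(z_n)m(p_n)=\varphi'(z_n)\rho_1(p_n)+\big(\varphi'/\Lambda-\varphi\big)^+(z_n)\,\rho_2(p_n),
\]
and the same identity holds for $(z,p)$. The two functions of $z_n$ on the right are continuous, bounded and non-negative. By Lemma~\ref{lem:energy}(c), Lemma~\ref{lem:grad} applies with $\rho=\rho_i$ and with $\rho=\sqrt{\rho_i}$. The first choice shows that the terms containing $\bg$ converge. The second shows that the quadratic terms are lower semicontinuous. Thus $Y\le\liminf Y_n$, and so
\[
\cE_\varphi(\xi)\le0 .
\]

\paragraph{Removal of the exponential weight.}
By Lemma~\ref{lem:super} and Lemma~\ref{lem:chain}(i), we have $\cE_{\varphi-\psi_M}(\xi)\ge0$. It follows that
\[
\cE_{\psi_M}(\xi)=\cE_\varphi(\xi)-\cE_{\varphi-\psi_M}(\xi)\le0 .
\]
Let $\Psi_M(z)=\int_0^z\psi_M$. The inequality in~\eqref{eq:comp}, applied to the limit, yields
\[
\iint\Big[-\big(\Psi_M(z)-\Psi_M(z_0)\big)\partial_t\xi+\psi_M(z)\big(\J\cdot\nabla\xi-S\xi\big)\Big]\le C\iint\mathbf 1_{\{z\le-M\}}(1+|\J|),
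\]
with $C$ independent of $M$. As $M\to\infty$, we have $\psi_M(z)\to1$ and $\Psi_M(z)\to z$, with $|\Psi_M(z)|\le|z|$. Dominated convergence gives $\cE_1(\xi)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Properties (W1)--(W3) were established in Step~4. By Lemmas~\ref{lem:super} and~\ref{lem:sub}, $\cE_1$ vanishes on the non-negative elements of $\cT(\Oreg)$, and hence on all of them. This is (W4). In cases (i)--(iii) we have $\Oreg=\overline\Omega\setminus\overline{\GD}$. The final assertion is contained in Lemma~\ref{lem:super}.
\end{proof}

\subsection{Recovery of the undivided mass balance}

\begin{lemma}[Consistency]\label{lem:consistency}
Let $(\bu,p)$ be a solution on $O$ with $\DIV\bu\in H^1(0,T;L^2(\Omega))$ and $\DIV\bu(0)=\DIV\bu_0$. Then, for all $\xi\in\cT(O)$,
\[
\iint\Big[-\big(b(p)-b(p_0)\big)\partial_t\xi+\alpha s(p)(\partial_t\DIV\bu)\,\xi+k(p)\kappa(\nabla p-\bg)\cdot\nabla\xi-h\xi\Big]=0 .
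\]
\end{lemma}

\begin{proof}
Since $\cB$ is invertible, $\pi(p)$ and $H$ belong to $H^1(0,T;L^2(\Omega))$, with initial values $\pi(p_0)$ and $\cH\pi(p_0)$. Thus $\cE_1=0$ remains true when $(z,z_0,S)$ is replaced by $(\gamma(p),\gamma(p_0),S-\partial_tH)$. Apply Lemma~\ref{lem:chain}(ii) with $\varphi$ defined by $\varphi(\gamma(p))=s_M:=s(\max(p,-M))$. We have $\J\cdot\nabla s_M-s_MG=-\mathbf 1_{\{p\le-M\}}s_MG$, which tends to zero in $L^1(Q_T)$ as $M\to\infty$. With $\Theta(p)=\int_0^ps\pi'$, dominated convergence gives
\[
\iint\Big[-\big((b+c\Theta)(p)-(b+c\Theta)(p_0)\big)\partial_t\xi+s(p)\J\cdot\nabla\xi+s(p)(\partial_tH-F)\xi-h\xi\Big]=0 .
\]
As a function of $\pi(p)$, $\Theta(p)$ is $C^1$ with bounded derivative $s(p)$. Hence $\partial_t\Theta(p)=s(p)\partial_t\pi(p)$. The claim follows from $c\,\partial_t\pi(p)+\partial_tH-F=\alpha\partial_t\DIV\bu$.
\end{proof}

\section{General mixed boundary conditions -- proof of Theorem~\ref{thm:strong}}\label{sec:strong}

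As in Step~5 of~\cite{BPY}, we test with $\partial_t\chi$. The gain comes from using both bounds in~\eqref{eq:B} and a free weight $\vartheta$.

\paragraph{Approximation of $\hat b$.}
Condition~\eqref{eq:coerc} has the form $\hat b'\ge\sigma$, with $\sigma$ continuous and bounded. Write $\hat b=b_1+b_2$, where $b_1(x)=\int_0^x\sigma^+$. Then $b_2$ is continuous and non-decreasing. For $N\in\mathbb N$, mollify $b_2\circ T_N$ with radius at most $1$ and subtract the value at $0$. Choose the radius so small that the uniform error is at most $1/(2N+2)$, and add $b_1$. The resulting function $\hat b_N\in C^1(\R)$ has a bounded derivative $\hat b_N'\ge\sigma^+$, and $\hat b_N\to\hat b$ locally uniformly. Moreover,
\[
\hat B_N(x):=\int_0^x\big(\hat b_N(x)-\hat b_N(y)\big)\,dy\le\hat B(x)+1 .
\]

\paragraph{Coercivity.}
For $\chi,w\in L^2(\Omega)$ put $w_\pm=(\hat s(\chi)\pm\vartheta\hat\pi'(\chi))w$. By symmetry and~\eqref{eq:B},
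\[
4\vartheta\langle\cB(\hat\pi'(\chi)w),\hat s(\chi)w\rangle=\langle\cB w_+,w_+\rangle-\langle\cB w_-,w_-\rangle\ge\frac{\alpha^2}{K^*}\|w_+\|^2-\frac{\alpha^2}{\Kdr}\|w_-\|^2 .
\]
Consequently,
\begin{equation}\label{eq:pos}
\langle\hat b_N'(\chi)w+\hat s(\chi)\cB(\hat\pi'(\chi)w),w\rangle\ge\delta\|w\|^2 .
\end{equation}

\paragraph{Galerkin approximation.}
Let $(q_i)$ be dense in $Q$. Let $Q_N$ be spanned by $\chi_0$ and the functions $T_l(q_i)$ with $i,l\le N$. We seek $\chi_N(t)\in Q_N$, with $\chi_N(0)=\chi_0$, such that for all $q\in Q_N$
\begin{equation}\label{eq:gal}
\langle\partial_t\hat b_N(\chi_N)+\hat s(\chi_N)\big(\cB\partial_t\hat\pi(\chi_N)-F\big),q\rangle+\langle\kappa\nabla\chi_N,\nabla q\rangle=\langle\hext,q\rangle .
\end{equation}
The matrix multiplying $\partial_t\chi_N$ depends continuously on $\chi_N$ and is uniformly invertible by~\eqref{eq:pos}. The other terms grow at most linearly. Carath\'eodory's theorem thus provides a solution in $H^1(0,T;Q_N)$. The choice $q=\partial_t\chi_N$ gives
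\[
\frac\delta2\|\partial_t\chi_N\|^2+\frac{d}{dt}\Big[\frac12\langle\kappa\nabla\chi_N,\nabla\chi_N\rangle-\langle\hext,\chi_N\rangle\Big]\le C\|F\|^2-\langle\partial_t\hext,\chi_N\rangle .
\]
By Gr\"onwall's inequality, $\chi_N$ is bounded in $H^1(0,T;L^2(\Omega))\cap L^\infty(0,T;Q)$. The choice $q=\chi_N$ then bounds $\int_\Omega\hat B_N(\chi_N(t))$ uniformly in $t$ and $N$. By~\eqref{eq:AL}, the functions $\hat b_N(\chi_N(t))$ are bounded in $L^1(\Omega)$ and equi-integrable.

\paragraph{Passage to the limit.}
Along a subsequence, $\chi_N\to\chi$ in $C([0,T];L^2(\Omega))$ and weakly in $L^2(0,T;Q)$, and $\chi$ inherits the above bounds. Further, $\hat\pi(\chi_N)\rightharpoonup\hat\pi(\chi)$ in $H^1(0,T;L^2(\Omega))$. By Vitali's theorem, $\hat b_N(\chi_N(t))\to\hat b(\chi(t))$ in $L^1(\Omega)$ for every $t$. The function $\bu=\cU\hat\pi(\chi)+\bu_f\in H^1(0,T;\V)$ satisfies (W3) and $\bu(0)=\bu_0$. Define $\ell\in L^2(0,T;Q^\star)$ by
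\[
\langle\ell,q\rangle=\langle\hext,q\rangle-\alpha\langle\hat s(\chi)\partial_t\DIV\bu,q\rangle-\langle\kappa\nabla\chi,\nabla q\rangle .
\]
Integrate~\eqref{eq:gal} in time with $q=T_l(q_i)$. Since $\hat s(\chi_N)q\to\hat s(\chi)q$ in $L^2(Q_T)$, the limit is
\begin{equation}\label{eq:int}
\langle\hat b(\chi(t))-\hat b(\chi_0),q\rangle=\int_0^t\langle\ell,q\rangle\,dt' .
\end{equation}
Every $q\in Q\cap L^\infty(\Omega)$ is a limit of such functions, weakly in $Q$ and boundedly a.e. Hence~\eqref{eq:int} holds for all these $q$.

Now let $q$ be as in~\eqref{eq:strong}, extended by zero for $t>T$, and put $q^\epsilon(t)=\epsilon^{-1}\int_t^{t+\epsilon}q$. We insert $\partial_tq^\epsilon(t)\in Q\cap L^\infty(\Omega)$ in~\eqref{eq:int}, integrate over $t$, and integrate by parts on the right. This yields
\[
\int_0^T\langle\hat b(\chi)-\hat b(\chi_0),\partial_tq^\epsilon\rangle\,dt=-\int_0^T\langle\ell,q^\epsilon\rangle\,dt .
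\]
The limit $\epsilon\to0$ is~\eqref{eq:strong}. \qed

\appendix

\section{Verification of the assumptions}\label{app:laws}

\subsection{Checking (A1)--(A2)}

As in~\cite{BPY}, take the equivalent pore pressure~\cite{Coussy} and the storage function of~\cite{Lewis}:
\[
\pi(p)=\int_0^ps,\qquad b'=\phi_0s'+\phi_0c_{\mathrm w}s+\frac{s^2}{N},\qquad \phi_0>0,\quad c_{\mathrm w}\ge0,\quad 0<N\le\infty .
\]
Let $s$ and $k$ be as in (A1), and suppose that
\begin{equation}\label{eq:suff}
(1+|p|)\,s'(p)\le C,\qquad k\le Cs^2 .
\end{equation}
Then $b'$ is bounded and $\pi'=s$. For $p<0$ we have $\beta\le\phi_0\log s$. As $p\to-\infty$, either $s\to0$ or $\pi\to-\infty$, so (A1) holds. Further, $s\pi'-s'\pi\ge s^2$, and $D=k+ks'|\pi|/s^2\le1+C|p|s'$. Hence (A2) holds too.

The van Genuchten--Mualem laws~\cite{vG,Mualem} are, for $p<0$,
\[
s=\big(1+|\alpha_{\rm v}p|^{n_{\rm v}}\big)^{-m_{\rm v}},\qquad k=\sqrt s\,\big[1-(1-s^{1/m_{\rm v}})^{m_{\rm v}}\big]^2,
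\]
with $\alpha_{\rm v}>0$, $n_{\rm v}>1$ and $m_{\rm v}=1-1/n_{\rm v}$. Here $s'$ is bounded and $|p|s'\le(n_{\rm v}-1)s$. The inequality $1-(1-x)^{m_{\rm v}}\le x^{m_{\rm v}}$ on $[0,1]$ gives $k\le s^{5/2}$. Thus~\eqref{eq:suff} holds for all parameter values, and incompressible constituents are allowed. It remains true if $s$ is replaced by $s_{\rm r}+(1-s_{\rm r})s$, with a residual saturation $s_{\rm r}\in(0,1)$. It also holds for the Brooks--Corey laws, given for $p<0$ by $s=\min(1,|p/p_{\rm e}|^{-\theta})$ and $k=s^{3+2/\theta}$, with $p_{\rm e},\theta>0$.

\subsection{Failure of (ND1)--(ND3)}

For the van Genuchten--Mualem laws we have $|\chi|\le|\pi|$ and $k\le s^{5/2}$. Therefore
\[
\frac{|\hat\pi|}{\hat s|\chi|}\ge\frac1s,\qquad \hat\pi'=\frac sk\ge s^{-3/2},\qquad \frac{(\hat s-\hat\pi')^2}{\hat b'}=\frac{s^2(1-k)^2}{kb'}\ge\frac{(1-k)^2}{\sqrt s\,\sup b'} .
\]
All three quantities are unbounded as $p\to-\infty$. Each condition in~\eqref{eq:ND} thus fails, for every value of $\Kdr$.

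\section{Results quoted from the literature}

\paragraph{Schaefer's theorem~\cite{Evans}.} A continuous compact map $\mathcal S$ of a Banach space into itself has a fixed point if the solutions of $y=\sigma\mathcal S(y)$, $0\le\sigma\le1$, form a bounded set.

\paragraph{Variational inequalities~\cite{KS}.} For a bounded coercive bilinear form on a Hilbert space and a non-empty closed convex set, the associated variational inequality has a unique solution. It depends Lipschitz continuously on the right-hand side.

\paragraph{Sobolev chain rule~\cite{MM}.} Let $v\in H^1(\Omega)$. Then $\nabla v=0$ a.e.\ on the preimage of any null set. If $\Theta:\R\to\R$ is Lipschitz, then $\Theta(v)\in H^1(\Omega)$ and $\nabla\Theta(v)=\Theta'(v)\nabla v$.

\paragraph{Compactness~\cite{Simon}.} A bounded subset of $L^1_{\rm loc}$ on which translations are locally equicontinuous in $L^1$ is relatively compact in $L^1_{\rm loc}$. Bounded subsets of $H^1(0,T;L^2(\Omega))\cap L^\infty(0,T;H^1(\Omega))$ are relatively compact in $C([0,T];L^2(\Omega))$.

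\paragraph{Legendre transformation~\cite{AL}.} Let $b$ be continuous and non-decreasing, and let $B(x)=\int_0^x(b(x)-b(y))\,dy$. Then
\begin{equation}\label{eq:AL}
|b(x)|\le\epsilon B(x)+\sup_{|y|\le1/\epsilon}|b(y)|\qquad\text{for all }x\in\R,\ \epsilon>0 .
\end{equation}

\end{document}
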